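\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux]{ytableau}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathsf{c}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\TT}{\mathcal{T}}

\title[The cactus group action on shifted tableau crystals]
{A short proof of the cactus group action on shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\ytableausetup{smalltableaux}

\begin{abstract}
Gillespie, Levinson and Purbhoo endowed shifted tableaux with a crystal-like structure, and Rodrigues proved that the cactus group acts on it by partial Schützenberger involutions. The known proofs go through highest weight elements or through growth diagrams. We give a short proof that needs neither and treats all skew shapes at once. The Schützenberger involution and the complementation of tableaux induce the same map on \textit{jeu de taquin} classes, so they conjugate any operator that commutes with slides in the same way. The partial involutions are such operators, and complementation reflects their intervals. This gives the only non-obvious cactus relation.
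\end{abstract}

\maketitle

\section{Introduction}

Shifted tableaux are the combinatorial model for Schur $Q$-functions. Their \textit{jeu de taquin} was developed by Sagan \cite{Sag87} and Worley \cite{Wor84}, and their dual equivalence by Haiman \cite{Haim92}. This theory provides a shape-preserving and weight-reversing involution $\eta$ on skew shifted tableaux, called the reversal or the Schützenberger involution. Applying $\eta$ only to the entries that lie in an interval $[p,q]$ of the alphabet gives the partial Schützenberger involution $\eta_{p,q}$.

The cactus group $J_n$ arose in the work of Devadoss \cite{Dev99} and of Davis, Januszkiewicz and Scott \cite{DJS03}, and Henriques and Kamnitzer \cite{HenKam06} brought it into the theory of crystals. Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW20} (see also \cite{Hala20}) showed that partial Schützenberger involutions define a cactus group action on the crystals of a reductive Lie algebra. For ordinary Young tableaux, Chmutov, Glick and Pylyavskyy \cite{CGP20} obtained the action from growth diagrams.

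Rodrigues \cite[Theorem 5.7]{Ro23} proved that the $\eta_{p,q}$ define an action of $J_n$ on the shifted tableau crystal $\mathcal{B}(\lambda/\mu,n)$ of Gillespie, Levinson and Purbhoo \cite{GLP20}. That proof characterizes $\eta_{p,q}$ by its relations with the four families of crystal operators. It then follows a tableau along paths to the highest and lowest weight elements of nested subcrystals, and so rests on the construction and the structure theory of the crystal. Rodrigues later gave a second proof \cite{Ro21}, in the manner of \cite{CGP20}. It encodes the reversal and its restrictions for standard tableaux by the growth diagrams of Thomas and Yong \cite{TY16}, and returns to primed alphabets by the semistandardization of Pechenik and Yong \cite{PY17}.

We prove the same theorem, here Theorem \ref{teo:main}, without crystal operators, growth diagrams or a reduction to standard tableaux. Let $\cc$ be the complementation, which flips a tableau and reverses its alphabet. Proposition \ref{prop:eta} shows that
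\[
\eta f=(\cc f\cc)\,\eta
\]
for \emph{every} shape-preserving operator $f$ that commutes with slides. Lemma \ref{lem:partial} shows that $\eta_{k,l}$ is such an operator and that $\cc\,\eta_{k,l}\,\cc=\eta_{n+1-l,n+1-k}$. Together they give the cactus relation for nested intervals. We quote two classical theorems, the uniqueness of rectification and the theorem that defines $\eta$. Both are needed to state the result, both are used in the earlier proofs, and neither concerns subintervals of the alphabet.

The ingredients are familiar. The splitting of a slide in Lemma \ref{lem:split} is the observation behind \cite[Lemma 2.1]{Haim92}. The principle that a coplactic operator is determined on straight shapes is standard (see the introduction of \cite{GLP20}), as are the symmetries of $\cc$ and $\eta$ (see \cite[Section 7.1]{Wor84}, and \cite{BSS96} for ordinary tableaux). When $f$ is a crystal operator, the displayed identity is part of \cite[Proposition 4.1]{Ro23}. Our contribution is to apply it to the partial involutions themselves.

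The paper is arranged as follows. Section \ref{sec:background} recalls shifted tableaux, slides and the reversal. Section \ref{sec:coplactic} proves the displayed identity, and Section \ref{sec:cactus} deduces the action of the cactus group.

\section{Background}\label{sec:background}

Our conventions are those of \cite{GLP20,Ro23}, except that we draw all tableaux in a single staircase. Fix an integer $m\geq 1$, as large as desired, and let $\delta$ be the set of boxes $(r,s)$ with $1\leq r\leq s\leq m$, in matrix coordinates. A strict partition $\lambda$ with $\lambda_1\leq m$ is identified with its \emph{shifted shape} $\{(r,s): r\leq s<r+\lambda_r\}\subseteq\delta$. A \emph{skew shape} $\lambda/\mu$ is a pair $\mu\subseteq\lambda$ of shifted shapes. It is \emph{straight} if $\mu=\emptyset$.

A \emph{shifted semistandard tableau} of shape $\lambda/\mu$ is a filling of $\lambda\setminus\mu$ from the alphabet $[n]'=\{1'<1<\dots<n'<n\}$ that increases weakly along rows and down columns, with no primed letter repeated in a row and no unprimed letter repeated in a column. We write $\mathbf{k}$ for either of $k'$ and $k$. The \emph{first} $\mathbf{k}$ is the leftmost one in the lowest row that contains one; equivalently, it is the one nearest to the main diagonal. Fillings that differ only in the primes on first entries are \emph{representatives} of the same tableau, and the \emph{canonical form} has all first entries unprimed.

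The tableaux of shape $\lambda/\mu$ in the alphabet $[n]'$ are the vertices of the shifted tableau crystal $\mathcal{B}(\lambda/\mu,n)$. Its edges play no part in the proof. For $n\geq 0$, let $\TT_n$ be the disjoint union of these vertex sets over all skew shapes in $\delta$, including the empty tableaux of shape $\mu/\mu$.

If $A\in\TT_a$ has shape $\kappa/\mu$ and $B\in\TT_b$ has shape $\lambda/\kappa$, let $A\star B\in\TT_{a+b}$ be their union after adding $a$ to every entry of $B$. The product $\star$ is associative, and each tableau in $\TT_{a+b}$ has exactly one such factorization. It is well defined on representatives, because the position of the first $\mathbf{k}$ depends only on the boxes filled with $\mathbf{k}$.

\subsection{The shifted \textit{jeu de taquin}}

Let $T$ have shape $\lambda/\mu$, and let $x\in\mu$ be a box such that $\mu\setminus\{x\}$ is a shifted shape. The \emph{inner slide} $j_x$ puts a hole at $x$ and repeatedly exchanges it with the smaller of the entries immediately to its right and below it. In a tie, the lower entry moves if it is unprimed, and the right one moves otherwise. On the main diagonal there is one exceptional move:
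\begin{equation}\label{eq:special}
\begin{ytableau}
\bullet & k'\\
\none & \mathbf{k}
\end{ytableau}
\;\longrightarrow\;
\begin{ytableau}
\mathbf{k} & k\\
\none & \bullet
\end{ytableau}\ ,
\end{equation}
where $\mathbf{k}$ is the same letter on both sides. The slide stops when the hole reaches a box $y$ with no entry to its right or below it; possibly $y=x$. We call $y$ the \emph{vacated box}. The tableau $j_xT$ has shape $(\lambda\setminus\{y\})/(\mu\setminus\{x\})$, so $y$ can be read from the shapes of $T$ and $j_xT$.

The \emph{outer slide} $j^y$ is the inverse operation. Its hole is exchanged with the larger of the entries to its left and above it, a tie going to the upper entry if it is unprimed and to the left one otherwise, and \eqref{eq:special} is read backwards. Slides do not depend on the choice of representative \cite[Section 2.2]{GLP20}.

\begin{teo}[\cite{Wor84}, {\cite[Theorem 11.1]{Sag87}}]\label{teo:rect}
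All sequences of inner slides that bring $T$ to a straight shape produce the same tableau $\rect(T)$.
\end{teo}

We write $T\equiv U$ if $\rect(T)=\rect(U)$. This is shifted Knuth equivalence. By Theorem \ref{teo:rect}, it holds exactly when $T$ and $U$ are joined by a sequence of slides, which can be taken inside $\delta$.

\begin{lema}\label{lem:split}
We have $j_x(A\star B)=j_xA\star j_yB$, where $y$ is the box vacated by the slide $j_x$ of $A$.
\end{lema}

\begin{proof}
In $A\star B$, the entries of $A$ are smaller than those of $B$. So while the hole has an entry of $A$ to its right or below it, it moves as it would in $A$ alone, and it arrives at $y$. No entry of $A$ lies weakly south-east of $y$, so from there it moves as it would in $B$ alone. The two entries in \eqref{eq:special} always belong to the same factor.
\end{proof}

\subsection{Complementation and the shifted reversal}

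For a box $x=(r,s)$ of $\delta$, put $x^*=(m+1-s,\,m+1-r)$. The \emph{complement} $\cc T$ of $T\in\TT_n$ is obtained by moving the entry in each box $x$ to $x^*$ and substituting
\[
k\mapsto (n+1-k)',\qquad k'\mapsto n+1-k .
\]
If $T$ has shape $\lambda/\mu$, then $\cc T$ has shape $(\delta\setminus\mu)^*/(\delta\setminus\lambda)^*$. The reflection preserves each diagonal, so it sends first entries to first entries. Thus $\cc$ is a well-defined involution of $\TT_n$. We use the same symbol for every $n$.

\begin{lema}\label{lem:c}
We have $\cc(A\star B)=\cc B\star\cc A$ and $\cc\,j_x=j^{x^*}\cc$. In particular, $T\equiv U$ implies $\cc T\equiv\cc U$.
\end{lema}

\begin{proof}
The first identity is immediate from the definitions. The map $\cc$ exchanges right with above, below with left, smaller with larger, and primed with unprimed, and it turns \eqref{eq:special} into its own reverse. Hence it turns the rules for an inner slide into the rules for an outer slide.
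\end{proof}

Two tableaux are \emph{dual equivalent} if they have the same shape and continue to do so under every sequence of slides, not necessarily confined to $\delta$. Applying the same slide to dual equivalent tableaux clearly gives dual equivalent tableaux. The following classical theorem defines the reversal. It is the definition adopted in \cite{Ro23,Ro21}.

\begin{teo}[{\cite[Theorem 2.13]{Haim92}, \cite[Lemma 7.1.6]{Wor84}}]\label{teo:reversal}
For each $T\in\TT_n$ there is exactly one tableau $\eta T\in\TT_n$ that is dual equivalent to $T$ and satisfies $\eta T\equiv\cc T$.
\end{teo}

The map $\eta$ is the \emph{Schützenberger involution}, or \emph{reversal}. On straight shapes it is the evacuation $T\mapsto\rect(\cc T)$. It does not depend on $m$: enlarging $\delta$ only translates $\cc T$ along the main diagonal, which does not change its rectification.

\section{The Schützenberger involution and coplactic operators}\label{sec:coplactic}

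\begin{defin}
A map $f:\TT_n\to\TT_n$ is \emph{coplactic} if it preserves shapes and commutes with all slides in $\delta$.
\end{defin}

It is enough to check inner slides, since outer slides are their inverses and the vacated box is determined by the shapes. A coplactic map preserves the relation $\equiv$. If $f$ and $g$ are coplactic, then so is $fg$, and by Lemma \ref{lem:c} so is $\cc f\cc$.

\begin{lema}\label{lem:rigid}
If $f$ and $g$ are coplactic and $fT\equiv gT$ for all $T\in\TT_n$, then $f=g$.
\end{lema}

\begin{proof}
Write $T=JS$, where $S=\rect(T)$ and $J$ is a sequence of outer slides. The tableaux $fS$ and $gS$ are straight and equivalent, hence equal. Thus $fT=JfS=JgS=gT$.
\end{proof}

\begin{prop}\label{prop:eta}
The map $\eta$ is coplactic, and for every coplactic map $f$,
\[
\eta^2=\mathrm{id},\qquad \cc\,\eta\,\cc=\eta,\qquad \eta f=(\cc f\cc)\,\eta .
\]
\end{prop}

\begin{proof}
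The tableau $\eta T$ has the shape of $T$. If $j$ is a slide, then $j\eta T$ is dual equivalent to $jT$, and $j\eta T\equiv\eta T\equiv\cc T\equiv\cc jT$. So $j\eta T=\eta jT$ by Theorem \ref{teo:reversal}, and $\eta$ is coplactic.

Both sides of each identity are therefore coplactic, and by Lemma \ref{lem:rigid} it suffices to compare them modulo $\equiv$. Since $\eta U\equiv\cc U$ for all $U$, and both $\cc$ and $\cc f\cc$ preserve $\equiv$, we have
\[
\eta\eta T\equiv\cc\cc T=T,\qquad
\cc\eta\cc T\equiv\cc T\equiv\eta T,\qquad
\eta fT\equiv\cc fT=(\cc f\cc)\,\cc T\equiv(\cc f\cc)\,\eta T. \qedhere
\]
\end{proof}

\section{A cactus group action on the shifted tableau crystal}\label{sec:cactus}

\begin{defin}[{\cite[Definition 5.3]{Ro23}}]\label{def:partial}
Let $1\leq p<q\leq n$. Factor $T\in\TT_n$ as $A\star B\star C$, with $A\in\TT_{p-1}$, $B\in\TT_{q-p+1}$ and $C\in\TT_{n-q}$. The \emph{partial Schützenberger involution} is
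\[
\eta_{p,q}T=A\star\eta B\star C .
\]
\end{defin}

\begin{lema}\label{lem:partial}
The map $\eta_{p,q}$ is coplactic, and $\cc\,\eta_{p,q}\,\cc=\eta_{n+1-q,\,n+1-p}$.
\end{lema}

\begin{proof}
Clearly $\eta_{p,q}$ preserves shapes. By Lemma \ref{lem:split}, $j_xT=j_xA\star j_yB\star j_zC$, where $y$ is vacated by the slide of $A$ and $z$ by the slide of $B$. The tableau $j_y\eta B=\eta j_yB$ has the shape of $j_yB$, so the slide $j_y$ of $\eta B$ also vacates $z$. Therefore
\[
j_x\eta_{p,q}T=j_xA\star j_y\eta B\star j_zC=j_xA\star\eta j_yB\star j_zC=\eta_{p,q}j_xT .
\]
Next, $\cc T=\cc C\star\cc B\star\cc A$, and here the middle factor occupies the interval $[n+1-q,\,n+1-p]$. Since $\cc\eta=\eta\cc$,
\[
\cc\,\eta_{p,q}T=\cc C\star\eta\cc B\star\cc A=\eta_{n+1-q,\,n+1-p}\,\cc T. \qedhere
\]
\end{proof}

\begin{defin}[\cite{HenKam06}]\label{def:cactus}
The \emph{cactus group} $J_n$ has generators $s_{p,q}$, for $1\leq p<q\leq n$, and relations
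\begin{enumerate}
\item $s_{p,q}^2=1$;
\item $s_{p,q}s_{k,l}=s_{k,l}s_{p,q}$ if $[p,q]\cap[k,l]=\emptyset$;
\item $s_{p,q}s_{k,l}=s_{p+q-l,\,p+q-k}\,s_{p,q}$ if $[k,l]\subseteq[p,q]$.
\end{enumerate}
\end{defin}

\begin{teo}[{\cite[Theorem 5.7]{Ro23}}]\label{teo:main}
For every $n$ and every skew shifted shape $\lambda/\mu$, the assignment $s_{p,q}\mapsto\eta_{p,q}$ extends to a group homomorphism $J_n\to\mathfrak{S}_{\mathcal{B}(\lambda/\mu,n)}$.
\end{teo}

\begin{proof}
Take $m\geq\lambda_1$. The maps $\eta_{p,q}$ preserve shapes, so it suffices to check the relations on $\TT_n$. Relation (1) holds because $\eta^2=\mathrm{id}$. Relation (2) holds because the two maps act on different factors of a $\star$-product.

Both sides of (3) change only the factor $B$ of Definition \ref{def:partial}. Subtracting $p-1$ from all indices, we may thus assume that $[p,q]=[1,n]$, so that $\eta_{p,q}=\eta$. By Lemma \ref{lem:partial}, we may take $f=\eta_{k,l}$ in Proposition \ref{prop:eta}, and we get
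\[
\eta\,\eta_{k,l}=(\cc\,\eta_{k,l}\,\cc)\,\eta=\eta_{n+1-l,\,n+1-k}\,\eta. \qedhere
\]
\end{proof}

\begin{cor}
The action of $J_n$ commutes with all slides. In particular, the action on a skew shape is the one transported from straight shapes by rectification.
\end{cor}

\begin{proof}
The generators act by coplactic maps, by Lemma \ref{lem:partial}.
\end{proof}

\begin{ex}
Let $m=n=3$. Each row of the following diagram computes an evacuation. The left square commutes by the symmetry in Lemma \ref{lem:partial}, and the right square because $\eta_{2,3}$ is coplactic. The outer rectangle is an instance of $\eta\,\eta_{1,2}=\eta_{2,3}\,\eta$.
\[
\begin{array}{ccccc}
\begin{ytableau} 1&1&2\\ \none&3 \end{ytableau}
&\xrightarrow{\ \cc\ }&
\begin{ytableau} {}&{}&2\\ \none&1&3'\\ \none&\none&3 \end{ytableau}
&\xrightarrow{\ \rect\ }&
\begin{ytableau} 1&2&3\\ \none&3 \end{ytableau}
\\[5ex]
\big\downarrow{\scriptstyle\eta_{1,2}}
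&&\big\downarrow{\scriptstyle\eta_{2,3}}
&&\big\downarrow{\scriptstyle\eta_{2,3}}
\\[2ex]
\begin{ytableau} 1&2&2\\ \none&3 \end{ytableau}
&\xrightarrow{\ \cc\ }&
\begin{ytableau} {}&{}&2'\\ \none&1&2\\ \none&\none&3 \end{ytableau}
&\xrightarrow{\ \rect\ }&
\begin{ytableau} 1&2'&3\\ \none&2 \end{ytableau}
\end{array}
\]
\end{ex}

\begin{obs}
The description of $\eta$ in terms of the crystal, which was not needed above, follows from the same identity. The partial operators $E_i,E_i',F_i,F_i'$ commute with slides and satisfy $E_i=\cc F_{n-i}\cc$ and $E_i'=\cc F_{n-i}'\cc$ \cite[Sections 3 and 5]{GLP20}. Treat the value ``undefined'' as an extra element, equivalent only to itself and fixed by all maps and slides. The proofs in Section \ref{sec:coplactic} then apply to these operators without change, and give
\[
\eta F_{n-i}=E_i\,\eta,\qquad \eta F'_{n-i}=E'_i\,\eta,\qquad
\eta E_{n-i}=F_i\,\eta,\qquad \eta E'_{n-i}=F'_i\,\eta .
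\]
These are the relations by which $\eta$ is characterized in \cite[Proposition 4.1]{Ro23}.
\end{obs}

\begin{thebibliography}{99}

\bibitem{BSS96}
G.~Benkart, F.~Sottile and J.~Stroomer,
\emph{Tableau switching: algorithms and applications},
J. Combin. Theory Ser. A 76 (1996), 11--43.

\bibitem{CGP20}
M.~Chmutov, M.~Glick and P.~Pylyavskyy,
\emph{The Berenstein--Kirillov group and cactus groups},
J. Comb. Algebra 4 (2020), 111--140.

\bibitem{DJS03}
M.~Davis, T.~Januszkiewicz and R.~Scott,
\emph{Fundamental groups of blow-ups},
Adv. Math. 177 (2003), 115--179.

\bibitem{Dev99}
S.~L. Devadoss,
\emph{Tessellations of moduli spaces and the mosaic operad},
Contemp. Math. 239 (1999), 91--114.

\bibitem{GLP20}
M.~Gillespie, J.~Levinson and K.~Purbhoo,
\emph{A crystal-like structure on shifted tableaux},
Algebr. Comb. 3 (2020), 693--725; arXiv:1706.09969.

\bibitem{Haim92}
M.~D. Haiman,
\emph{Dual equivalence with applications, including a conjecture of Proctor},
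Discrete Math. 99 (1992), 79--113.

\bibitem{Hala20}
I.~Halacheva,
\emph{Skew Howe duality for crystals and the cactus group},
arXiv:2001.02262.

\bibitem{HKRW20}
I.~Halacheva, J.~Kamnitzer, L.~Rybnikov and A.~Weekes,
\emph{Crystals and monodromy of Bethe vectors},
Duke Math. J. 169 (2020), 2337--2419.

\bibitem{HenKam06}
A.~Henriques and J.~Kamnitzer,
\emph{Crystals and coboundary categories},
Duke Math. J. 132 (2006), 191--216.

\bibitem{PY17}
O.~Pechenik and A.~Yong,
\emph{Genomic tableaux},
J. Algebraic Combin. 45 (2017), 649--685.

\bibitem{Ro23}
I.~Rodrigues,
\emph{An action of the cactus group on shifted tableau crystals},
Electron. J. Combin. 30(4) (2023), P4.30. Statement numbers refer to arXiv:2007.07078.

\bibitem{Ro21}
I.~Rodrigues,
\emph{A shifted Berenstein--Kirillov group and the cactus group},
arXiv:2104.11799.

\bibitem{Sag87}
B.~E. Sagan,
\emph{Shifted tableaux, Schur $Q$-functions, and a conjecture of R.~Stanley},
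J. Combin. Theory Ser. A 45 (1987), 62--103.

\bibitem{TY16}
H.~Thomas and A.~Yong,
\emph{Cominuscule tableau combinatorics},
Adv. Stud. Pure Math. 71 (2016), 475--497; arXiv:math/0701215.

\bibitem{Wor84}
D.~R. Worley,
\emph{A theory of shifted Young tableaux},
Ph.D. thesis, Massachusetts Institute of Technology, 1984.

\end{thebibliography}

\end{document}
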